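\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\nd}{\lvert\det\rvert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
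\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$\Cs$-algebraic intertwiners on the full unitary dual]{$\Cs$-algebraic intertwiners for parabolic induction: case of the full unitary dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parabolic subgroups with the same Levi factor $L$ induce every irreducible unitary representation of $L$ to equivalent representations. We show that the corresponding Hilbert modules over the full $\Cs$-algebra of $L$ are nevertheless usually not isomorphic, so that the standard intertwining integral has no $\Cs$-algebraic normalisation. We determine exactly when a normalisation exists for $\GL(n,F)$ with $F=\R$, $\C$ or $\HH$, and for all complex reductive groups. For maximal parabolic subgroups of complex simple groups, this happens for projective spaces and in three other cases. The appendix treats simple real groups of rank at least five.
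\end{abstract}

\maketitle

\section{Introduction: normalisation beyond the tempered dual}

Let $P=LN$ be a parabolic subgroup of a real reductive group $G$. P.~Clare \cite{Cla13} attached to it a Hilbert module $\E(G/N)$ over the full $\Cs$-algebra $\Cs(L)$, which carries an action of $G$ and implements the parabolic induction of all unitary representations of $L$ at once. In \cite{Cla11} he proposed to transfer Knapp-Stein theory to these modules, by normalising the standard intertwining integral into a unitary operator of Hilbert modules. He achieved this for $\SL(2)$ with a Fourier transform, and treated the parabolic subgroup of type $(n,1)$ in $\SL(n+1)$ by a related method in \cite{Cla14}.

On the tempered dual of $L$, normalised operators are provided by the classical theory \cite{KS80,Art89}. They underlie the description of the reduced $\Cs$-algebra and of the reduced modules given by Clare, T.~Crisp and N.~Higson \cite{CCH}. For $\SL(2)$ the Levi factor is amenable, so there is nothing else to consider. In general, $\E(G/N)$ also encodes the complementary series of $L$ and the way in which they are attached to the rest of the unitary dual $\widehat L$.

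Let $P'=LN'$ be a second parabolic subgroup. For each $\tau\in\widehat L$, the representations $\Ind_P^G\tau$ and $\Ind_{P'}^G\tau$ have the same character and are therefore unitarily equivalent. This suggests that $\E(G/N)$ and $\E(G/N')$ should always be isomorphic. We prove that they are not, and solve the normalisation problem for two classes of groups.

For $\GL(n,F)$, a normalisation exists if and only if $P$ and $P'$ order the blocks of $L$ of size at least two in the same way (Theorem~\ref{thmGL}). Thus the $r!$ parabolic subgroups of $\GL(2r,F)$ with Levi factor $\GL(2,F)^r$ give pairwise non-isomorphic modules, although these have equivalent fibres at every point of $\widehat L$. For complex groups the answer is read off Dynkin diagrams (Theorem~\ref{thmC}). If $G$ is complex simple, $P$ is maximal and $P'$ is opposite to $P$, then a normalisation exists exactly for the stabilisers of a line or a hyperplane in type $A$, the Siegel parabolic subgroups in types $C_2$ and $C_3$, and one parabolic subgroup of $G_2$. For the other real groups we obtain a strong necessary condition, but not a complete classification.

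The obstruction is a phase. At certain limits of complementary series, the determinant of the intertwining operator on one $K$-type, measured against the spherical vector, has a limit that depends on the direction of approach. No scalar factor can correct this.

Section~\ref{UPS} describes the modules and gives criteria for a field of operators on $\widehat L$ to come from a Hilbert module operator. The main results are stated in Section~\ref{Inter}. Their negative parts are proved in Section~\ref{Obs} and their positive parts in Section~\ref{Cons}. The appendix deals with other real groups.

\section{Universal principal series}\label{UPS}

\subsection{Notations}

Throughout, $G$ is the group of real points of a connected reductive algebraic group; complex groups are regarded as real ones. We fix a maximal compact subgroup $K$, the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\fp$, a maximal abelian subspace $\fa\subset\fp$, and an invariant bilinear form $\scal{\cdot}{\cdot}$ that is positive definite on $\fp$. Levi subgroups are centralisers of subspaces of $\fa$. For a Levi subgroup $L$, we put $K_L=K\cap L$ and let $\fa_L\subset\fa$ be the split part of the centre of its Lie algebra, identified with its dual. An element $\nu\in\fa_{L,\C}$ defines a character $e^\nu$ of $L$.

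If $P=LN$ is parabolic, $\bar P=L\bar N$ is the opposite subgroup and $\Sigma(P)$ is the set of reduced roots of $\fa_L$ in $N$. A root $\beta$ \emph{separates} $P$ from $P'=LN'$ if $\beta\in\Sigma(P)\cap-\Sigma(P')$. The centraliser $G_\beta$ of $\ker\beta\subset\fa_L$ contains $L$ as a maximal proper Levi subgroup.

Induction is normalised and realised in the compact picture. By \emph{principal series} we mean a representation induced from an irreducible representation of a minimal Levi subgroup. Non-unitary intertwining operators are understood on $K$-finite vectors.

\subsection{The Hilbert modules $\E(G/N)$}

Following \cite{Cla13}, $\E(G/N)$ is the completion of $C_c(G/N)$ for the $\Cs(L)$-valued inner product
\[\scal{f}{g}(l)=\delta(l)^{1/2}\int_{G/N}\overline{f(x)}\,g(xl)\,dx,\]
where $\delta$ is the modulus of the action of $L$ on $N$. The group $G$ acts by left translations, and $\E(G/N)\otimes_{\Cs(L)}\mathcal H_\tau=\Ind_P^G\tau$ for every unitary representation $\tau$ of $L$. Sending $f$ to the function $(k,l)\mapsto\delta(l)^{1/2}f(kl)$ identifies $\E(G/N)$ with
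\[\E=\left(L^2(K)\otimes\Cs(L)\right)^{K_L}.\]
This Hilbert module and its $K$-action do not depend on $N$. For an adjointable operator $T$ on $\E$, we write $T(\tau)$ for $T\otimes1$ on $\E\otimes_{\Cs(L)}\mathcal H_\tau$.

For a finite-dimensional unitary representation $V$ of $K$, let
\[H_V(\tau)=\Hom_K\left(V,\Ind_P^G\tau\right)=\left(V^*\otimes\mathcal H_\tau\right)^{K_L}.\]
This is an exact functor of the admissible representation $\tau$. By Frobenius reciprocity, $\dim H_V(\tau)\leq\dim V$ if $\tau$ is a subquotient of a principal series of $L$.

Averaging over $K_L$ defines a projection $e_V$ in the multiplier algebra of $\End V^*\otimes\Cs(L)$. The corner
\[\A_V=e_V\left(\End V^*\otimes\Cs(L)\right)e_V\]
is the algebra of compact operators on $\Hom_K(V,\E)$. Its irreducible representations are the non-zero spaces $H_V(\tau)$ with $\tau\in\widehat L$, and these are pairwise inequivalent. Replacing $\Cs(L)$ by $C_c^\infty(L)$ gives a dense subalgebra $\A_V^\infty$, which also acts on $H_V(\tau)$ for non-unitary $\tau$. A $K$-equivariant adjointable operator $T$ on $\E$ defines a multiplier $T_V$ of $\A_V$. Conversely, every bounded family of multipliers indexed by $V\in\widehat K$ defines such an operator.

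\subsection{Characterisation of operators on $\E$}

Since $\widehat L$ need not be Hausdorff, we test continuity on the following parameter spaces.

\begin{definition}
A \emph{closed family} is a collection $\tau_z=\Ind_Q^L(\sigma\otimes e^z)$, $z\in Z$, all of whose composition factors are unitarisable. Here $Q$ is a parabolic subgroup of $L$ with Levi factor $M$, the representation $\sigma$ belongs to $\widehat M$, and $Z$ is closed in $\fa_{M,\C}$. We write $[\tau_z]$ for the unitary direct sum of the composition factors of $\tau_z$.
\end{definition}

By a theorem of D.~Mili\v ci\'c \cite{Mil73}, it suffices to check unitarisability on a dense subset of $Z$. The space $H_V(\tau_z)$ does not depend on $z$, and has dimension at most $\dim V$.

\begin{proposition}\label{cont}
Let $T$ be a $K$-equivariant adjointable operator on $\E$. For every $V$ and every closed family, the function $z\mapsto\det T_V([\tau_z])$ is continuous.
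\end{proposition}

\begin{proof}
By Newton's identities, it is enough to show that $\tr b([\tau_z])$ is continuous for every multiplier $b$ of $\A_V$. If $b\in\A_V^\infty$, this trace equals $\tr b(\tau_z)$, which is continuous. The case $b\in\A_V$ follows by uniform approximation. For general $b$, fix $z_0$ and choose $a\in\A_V$ with $0\leq a\leq1$ and $a([\tau_{z_0}])=1$. Then
\[\left|\tr (b-ba)([\tau_z])\right|\leq\|b\|\,\tr(1-a)([\tau_z]).\]
The right-hand side is continuous and vanishes at $z_0$. As $ba\in\A_V$, the function $\tr b([\tau_z])$ is continuous at $z_0$.
\end{proof}

Conversely, suppose that a unitary intertwiner $U(\tau):\Ind_P^G\tau\to\Ind_{P'}^G\tau$ is given for each $\tau\in\widehat L$. A \emph{continuous lift} of $U$ to a closed family is a family of intertwiners $R(z):\Ind_P^G\tau_z\to\Ind_{P'}^G\tau_z$ with the following properties. It is continuous on each $H_V(\tau_z)$, it maps $\Ind_P^G\tau'$ into $\Ind_{P'}^G\tau'$ for every subrepresentation $\tau'$ of $\tau_z$, and it induces $U(\tau)$ for every irreducible subquotient $\tau$.

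\begin{proposition}\label{glue}
Let $Z$ be the disjoint union of the parameter spaces of countably many closed families. Assume that:
\begin{enumerate}[(i)]
\item every element of $\widehat L$ occurs in some $\tau_z$;
\item the infinitesimal character of $\tau_z$ is a proper function on $Z$;
\item $U$ has a continuous lift to each family.
\end{enumerate}
Then $U$ comes from a $G$-equivariant unitary operator $\E(G/N)\to\E(G/N')$.
\end{proposition}

\begin{proof}
Fix $V\in\widehat K$. By (i), $\A_V$ embeds in $\prod_{z\in Z}\End H_V([\tau_z])$. The field $U$, extended to direct sums, defines a unitary element $U_V$ of this product. Let $\mathcal C$ be the $\Cs$-algebra generated by $\A_V$ and $U_V$, and let $\mathcal B$ be the closed ideal of $\mathcal C$ generated by $\A_V$. We shall prove that $\mathcal B=\A_V$.

For $a\in\A_V^\infty$, we have $\tr (U_Va)([\tau_z])=\tr R_V(z)a(\tau_z)$. Hence $\tr a([\tau_z])$ and $\tr(U_Va)([\tau_z])$ are continuous on $Z$. If $D$ is in the centre of the enveloping algebra of $L$, then $(Da)([\tau_z])$ is bounded on $Z$, so (ii) shows that $\|a([\tau_z])\|$ vanishes at infinity. These three properties extend to all $a\in\A_V$ by density.

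The matrix algebras in the product have bounded size, and pure states extend. Every irreducible representation of $\mathcal C$ is therefore contained in the limit $\Lambda$ of the evaluations along some ultrafilter on $Z$. If the ultrafilter contains no compact set, then $\Lambda(\A_V)=0$ and $\Lambda(\mathcal B)=0$.

Otherwise the ultrafilter converges to a point $z$. Let $\Lambda_z$ be the evaluation at $z$, of dimension $d$. The restrictions of $\Lambda$ and $\Lambda_z$ to $\A_V$ have the same dimension and the same character, so we may identify them. Then
\[\tr\Lambda(U_V)\Lambda_z(a)=\tr\Lambda_z(U_V)\Lambda_z(a)\qquad(a\in\A_V).\]
The operator $\Lambda_z(U_V)$ is block diagonal, with equal blocks on equivalent summands, so it lies in $\Lambda_z(\A_V)$. Taking $\Lambda_z(a)=\Lambda_z(U_V)^*$, we see that the unitary matrix $\Lambda(U_V)\Lambda_z(U_V)^*$ has trace $d$. It is thus the identity, and $\Lambda=\Lambda_z$ on $\mathcal C$.

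It follows that the irreducible representations of $\mathcal B$ are the non-zero spaces $H_V(\tau)$ with $\tau\in\widehat L$. So $\mathcal B$ is liminal, and its irreducible representations remain irreducible and pairwise inequivalent on $\A_V$. Kaplansky's Stone-Weierstrass theorem \cite[\S11.1]{Dix} now gives $\mathcal B=\A_V$.

Each $U_V$ is therefore a unitary multiplier of $\A_V$. Together they define a unitary operator on $\E$. It intertwines the two actions of $G$, because it does so at every $\tau\in\widehat L$.
\end{proof}

\section{Intertwining operators}\label{Inter}

\subsection{Standard intertwining integrals}

Let $\tau$ be an admissible representation of $L$ of finite length. For $\zeta\in\fa_{L,\C}$ with sufficiently dominant real part, the integral
\[J_{P'|P}(\tau\otimes e^\zeta)f(g)=\int_{N'\cap\bar N}f(gn)\,dn\]
defines an intertwiner from $\Ind_P^G(\tau\otimes e^\zeta)$ to $\Ind_{P'}^G(\tau\otimes e^\zeta)$. With compatible Haar measures, the following facts are classical \cite{KS80,Art89,VW90}.
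\begin{enumerate}[(J1)]
\item This operator extends to a non-zero meromorphic function of $\zeta$, whose poles have orders bounded independently of the $K$-type. It is compatible with passing to subquotients of $\tau$.
\item It is compatible with induction in stages. It is the composite, along any minimal chain of adjacent parabolic subgroups from $P$ to $P'$, of operators induced from the groups $G_\beta$, where $\beta$ separates $P$ from $P'$.
\item If $\tau$ is unitary and $\zeta$ is imaginary, its adjoint is $J_{P|P'}(\tau\otimes e^\zeta)$.
\item If $\tau$ is a subquotient of a principal series, then $J_{P|\bar P}J_{\bar P|P}$ is a scalar function $j(\tau\otimes e^\zeta)$. This is the product, over the reduced roots of $\fa$ in $N$, of the rank-one functions attached to that principal series. Their zeros and poles occur only at real values of the rank-one parameter.
\end{enumerate}

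\subsection{$\Cs$-algebraic normalisation: principle}

\begin{definition}
A \emph{$\Cs$-algebraic intertwiner} is a $G$-equivariant adjointable operator $\E(G/N)\to\E(G/N')$. The modules are \emph{isomorphic} if there is an invertible one. A \emph{normalisation} of $J_{P'|P}$ is a unitary $\Cs$-algebraic intertwiner $U$ such that, for each $\tau\in\widehat L$ and generic $\zeta\in i\fa_L$, the operator $U(\tau\otimes e^\zeta)$ is a scalar multiple of $J_{P'|P}(\tau\otimes e^\zeta)$.
\end{definition}

This is a spectral version of the definition in \cite{Cla11}. When $N'$ is conjugate to $N$ by a Weyl element $w$, right translation identifies $\E(G/N')$ with the twisted module $\E^w$ used there.

\begin{lemma}\label{stages}
Suppose that, for every root $\beta$ separating $P$ from $P'$, the standard integral of $G_\beta$ from $P\cap G_\beta$ to its opposite has a normalisation. Then $J_{P'|P}$ has a normalisation.
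\end{lemma}

\begin{proof}
By (J2), we may assume that $P$ and $P'$ are adjacent. They then lie in a common parabolic subgroup $G_\beta N_\beta$. Induction in stages \cite{Rie74} gives
\[\E(G/N)\simeq\E(G/N_\beta)\otimes_{\Cs(G_\beta)}\E\left(G_\beta/(N\cap G_\beta)\right),\]
and likewise for $N'$. If $U_\beta$ is a normalisation for $G_\beta$, then $1\otimes U_\beta$ is one for $G$.
\end{proof}

\subsection{Main results}

A Levi subgroup of $\GL(n,F)$ is a product of blocks $\GL(n_i,F)$. The parabolic subgroups with this Levi factor correspond to the orderings of the blocks.

\begin{theorem}\label{thmGL}
Let $G=\GL(n,F)$ with $F=\R$, $\C$ or $\HH$, and let $P=LN$ and $P'=LN'$ be parabolic subgroups. The following are equivalent:
\begin{enumerate}[(1)]
\item $J_{P'|P}$ has a normalisation;
\item $\E(G/N)$ and $\E(G/N')$ are isomorphic;
\item $P$ and $P'$ induce the same order on the blocks of size at least two.
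\end{enumerate}
\end{theorem}

Now let $G$ be complex and $\beta\in\Sigma(P)$. Exactly one simple factor of $G_\beta$ is not contained in $L$. Choose its simple roots so that $P$ meets it in a standard parabolic subgroup; then exactly one simple root is not a root of $L$. The Dynkin diagram of this factor, with that node marked, is the \emph{marked diagram} of $\beta$.

\begin{theorem}\label{thmC}
Let $G$ be a connected complex reductive group, and let $P=LN$ and $P'=LN'$ be parabolic subgroups. The following are equivalent:
\begin{enumerate}[(1)]
\item $J_{P'|P}$ has a normalisation;
\item $\E(G/N)$ and $\E(G/N')$ are isomorphic;
\item the marked diagram of every root separating $P$ from $P'$ is either $A_n$ ($n\geq1$) marked at an end, or one of $C_2$, $C_3$, $G_2$ marked at the long simple root.
\end{enumerate}
\end{theorem}

In both theorems, (1) clearly implies (2). Section~\ref{Obs} shows that (2) implies (3), and Section~\ref{Cons} that (3) implies (1).

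\section{Obstructions}\label{Obs}

\subsection{Spherical representations}

Let $L_0$ be a Levi subgroup of $G$, \emph{assumed minimal unless $G$ is complex}. For a reduced root $\beta$ of $\fa_{L_0}$, let $\rho_\beta$ be the half-sum, with real multiplicities, of the roots that are positive multiples of $\beta$. Put
\[x_\beta(\nu)=\frac{\scal{\nu}{\rho_\beta}}{\scal{\rho_\beta}{\rho_\beta}}\qquad(\nu\in\fa_{L_0,\C}).\]
For parabolic subgroups $Q$ and $Q'$ with Levi factor $L_0$, let $R_{Q'|Q}(\nu)$ be the meromorphic multiple of $J_{Q'|Q}(e^\nu)$ that fixes the spherical vector $\triv$.

When $L_0$ is minimal and $Q$, $Q'$ are separated by a single root $\beta$, the eigenvalues of this operator are known \cite{Kos69,Hel}. Up to sign, each is a finite product of factors
\begin{equation}\label{factor}
\frac{x_\beta(\nu)-c}{x_\beta(\nu)+c}\qquad\text{with }c>0.
\end{equation}

\begin{lemma}\label{det}
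Up to sign, the determinant of $R_{Q'|Q}(\nu)$ on $\Hom_K(\fp_\C,\Ind_Q^Ge^\nu)$ is a finite product of factors \eqref{factor}, in which $\beta$ separates $Q$ from $Q'$. For each such $\beta$, the factor with $c=1$ occurs.
\end{lemma}

\begin{proof}
By (J2), we may assume that a single root $\beta$ separates $Q$ from $Q'$. The multiplicity space is the space of $(K\cap L_0)$-fixed vectors $H\in\fp_\C$, where $H$ sends $X\in\fp_\C$ to the function
\[f_{X,H}(k)=\scal{\mathrm{Ad}(k^{-1})X}{H}.\]
It contains $\fa_{L_0,\C}$. If $H\in\fa_{L_0,\C}$ is orthogonal to $\beta$, then $f_{X,H}$ is right invariant under $K\cap G_\beta$. Since $R_{Q'|Q}(\nu)$ is induced from an operator for $G_\beta$ that fixes the spherical vector, it fixes $H$.

Let $\rho_Q$ be the half-sum of the roots of $Q$. Differentiating the spherical vector gives $X\cdot\triv=f_{X,\nu+\rho_Q}$. Hence $R_{Q'|Q}(\nu)$ maps $\nu+\rho_Q$ to $\nu+\rho_{Q'}$. The element $\rho_Q-\rho_\beta=\rho_{Q'}+\rho_\beta$ is orthogonal to $\beta$, so $\rho_\beta$ is an eigenvector with eigenvalue $(x_\beta(\nu)-1)/(x_\beta(\nu)+1)$.

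If $G$ is complex, then $\fp=i\mathfrak k$, and the centraliser of $K\cap L_0$ in $\mathfrak k$ is $i\fa_{L_0}$. The multiplicity space is then equal to $\fa_{L_0,\C}$. If $L_0$ is minimal, the remaining eigenvalues have the form recalled above.
\end{proof}

\begin{lemma}\label{cyclic}
Let $P_1=L_1N_1$ be a parabolic subgroup, and let $\sigma$ be an irreducible spherical representation of $L_1$ with real parameter $\lambda\in\fa$. If $\eta\in\fa_{L_1}$ is orthogonal to no root of $\fa_{L_1}$, then the spherical vector of $\Ind_{P_1}^G(\sigma\otimes e^{i\eta})$ is cyclic.
\end{lemma}

\begin{proof}
Choose a minimal parabolic subgroup $B$ of $G$ for which $\lambda$ is dominant. By Kostant's theorem \cite{Kos69}, the spherical vector is cyclic in $\Ind_B^Ge^{\lambda+i\eta}$ and in $\Ind_{B\cap L_1}^{L_1}e^\lambda$. In particular, the latter has $\sigma$ as a quotient. Our representation is therefore a quotient of $\Ind_{B'}^Ge^{\lambda+i\eta}$, where $B'=(B\cap L_1)N_1$. A root $\beta$ separating $B$ from $B'$ is not a root of $L_1$, so $x_\beta(\lambda+i\eta)$ is not real. By \eqref{factor}, $R_{B'|B}(\lambda+i\eta)$ is an isomorphism, and the lemma follows.
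\end{proof}

\subsection{A phase discontinuity}

\begin{proposition}\label{obstruction}
Let $L_0\subset L_1\subset L$ be Levi subgroups, with $L_0$ minimal unless $G$ is complex, and let $\nu_0\in\fa_{L_0}$. Assume that:
\begin{enumerate}[(i)]
\item for some $s_0<1$ and all $s\in[s_0,1)$, the representation $\sigma_s$ of $L_1$ parabolically induced from $e^{s\nu_0}$ is irreducible and unitarisable;
\item $x_\beta(\nu_0)=\pm1$ for some reduced root $\beta$ of $\fa_{L_0}$ in $N\cap\bar N'$.
\end{enumerate}
Then $\E(G/N)$ and $\E(G/N')$ are not isomorphic.
\end{proposition}

\begin{proof}
The roots of $\fa_{L_1}$ in $L$ vanish on $\fa_L$, whereas $\beta$ does not. None of them is therefore proportional to $\beta|_{\fa_{L_1}}$, and we can choose $\eta\in\fa_{L_1}$ orthogonal to $\beta$ but to none of them. Choose also $\omega\in\fa_L$ on which all roots in $\Sigma(P)$ are positive. There is $t_0>0$ such that, for $0<t<t_0$, the element $\eta+t\omega$ is orthogonal to no root of $\fa_{L_1}$ in $G$.

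Put $\nu(s,t)=s\nu_0+i\eta+it\omega$. Inducing $\sigma_s\otimes e^{i\eta+it\omega}$ from $L_1$ to $L$ gives
\[\tau_{s,t}=\Ind_Q^Le^{\nu(s,t)},\]
where $Q$ is a parabolic subgroup of $L$ with Levi factor $L_0$. By (i), these representations form a closed family on $[s_0,1]\times\R$.

Suppose that $T$ is an invertible $\Cs$-algebraic intertwiner. Let $T_1(s,t)$ be the scalar by which $T([\tau_{s,t}])$ acts on the spherical line. Put $V=\fp_\C$ and $d=\dim H_V(\tau_{s,t})$. By Proposition~\ref{cont}, the function
\[D(s,t)=T_1(s,t)^{-d}\det T_V([\tau_{s,t}])\]
is continuous and nowhere zero on $[s_0,1]\times\R$.

Let $s<1$ and $0<t<t_0$. Then $\tau_{s,t}$ is unitarisable, so $T$ gives an intertwiner from $\Ind_{QN}^Ge^{\nu(s,t)}$ to $\Ind_{QN'}^Ge^{\nu(s,t)}$. By Lemma~\ref{cyclic}, it equals $T_1(s,t)R_{QN'|QN}(\nu(s,t))$ wherever the latter is defined. For fixed $s$, this excludes only countably many $t$. By Lemma~\ref{det} and continuity,
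\[D(s,t)=\pm\prod_{(\gamma,c)}\frac{x_\gamma(\nu(s,t))-c}{x_\gamma(\nu(s,t))+c}\qquad(s_0\leq s<1,\ 0<t<t_0).\]
In this finite product, each $\gamma$ is a root in $N\cap\bar N'$, each $c$ is positive, and the pair $(\beta,1)$ occurs. Note that $b_\gamma=x_\gamma(\omega)$ is positive.

Fix $k>0$, put $(s,t)=(1-\varepsilon,k\varepsilon)$ and let $\varepsilon$ decrease to $0$. Call a pair $(\gamma,c)$ \emph{singular} if $x_\gamma(\nu_0+i\eta)=\pm c$. The factors of the other pairs have non-zero limits independent of $k$. According to the sign, the factor of a singular pair is asymptotic to
\[-\frac{\varepsilon(c-ikb_\gamma)}{2c}\qquad\text{or}\qquad-\frac{2c}{\varepsilon(c+ikb_\gamma)}.\]
Both numbers have argument $\pi-\arctan(kb_\gamma/c)$. Hence
\[\lim_{\varepsilon\to0}\frac{D(1-\varepsilon,k\varepsilon)}{|D(1-\varepsilon,k\varepsilon)|}=C\exp\Big(-i\sum_{(\gamma,c)\text{ singular}}\arctan\frac{kb_\gamma}{c}\Big),\]
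where $C\neq0$ does not depend on $k$. The pair $(\beta,1)$ is singular by (ii), so the sum is continuous and strictly increasing in $k$. The limit thus depends on $k$, which contradicts the continuity of $D/|D|$ at $(1,0)$.
\end{proof}

To check condition (i), we use two classical complementary series.
\begin{enumerate}[(a)]
\item Suppose that $L_0$ is minimal and that the roots of $\fa$ in $L_1$ are mutually orthogonal pairs $\pm\alpha_i$. The non-compact simple factors of $L_1$ are then locally Lorentz groups. The representation induced from $e^{s\sum\rho_{\alpha_i}}$ is irreducible and unitarisable for $0\leq s<1$ \cite{Kos69}.
\item The representation of $\Sp(4,\C)$ induced from the character $(\det\overline{\det})^s$ of the Siegel parabolic subgroup is irreducible and unitarisable for $0\leq s<1$ \cite{Duf79,Sah95}. Here the half-sum of the roots corresponds to $s=3/2$, and the even oscillator representation appears at $s=1$.
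\end{enumerate}

\subsection{Necessity in Theorem~\ref{thmGL}}

Suppose that $P$ and $P'$ order two blocks of size at least two differently. Take indices $a\neq a'$ in the first block and $b\neq b'$ in the second. Let $\alpha_1=e_a-e_{a'}$ and $\alpha_2=e_{b'}-e_b$, and let $\beta$ be the one of the roots $\pm(e_a-e_b)$ that lies in $N\cap\bar N'$. All roots have the same multiplicity, so $\nu_0=\rho_{\alpha_1}+\rho_{\alpha_2}$ satisfies $x_\beta(\nu_0)=\pm1$. Proposition~\ref{obstruction} applies, by (a). \qed

\subsection{Necessity in Theorem~\ref{thmC}}

Consider a separating root whose marked diagram is not on the list, and let $\mu$ be the marked node. Any root of this diagram that involves $\mu$ lies, up to sign, in $N\cap\bar N'$. For a minimal $L_0$, we have $\rho_\beta=\beta$ and $x_\beta(\nu)=\frac12\scal{\nu}{\beta^\vee}$.

Let $\alpha$ be either an unmarked simple root or the sum of two non-adjacent ones. Suppose that
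\begin{equation}\label{crit}
k=\left|\scal{\alpha}{\beta^\vee}\right|\geq2\quad\text{for some root $\beta$ involving $\mu$.}
\end{equation}
Then (a) shows that Proposition~\ref{obstruction} applies with $\nu_0=2\alpha/k$.

If $S$ is a connected subdiagram containing $\mu$, the sum of the simple coroots in $S$ is a coroot $\beta^\vee$, and $\beta$ involves $\mu$. Every neighbour of $S$ pairs negatively with $\beta^\vee$, and two distinct neighbours are never adjacent. So \eqref{crit} holds if some $S$ has two neighbours. This is the case unless the diagram is a chain with $\mu$ at an end. If the chain has two root lengths and $\mu$ is short, take for $S$ the set of short simple roots. Its long neighbour satisfies \eqref{crit}.

The remaining diagrams are $C_n$ with $n\geq4$, $B_n$ with $n\geq3$ and $F_4$, each marked at its long end. For $C_n$, condition \eqref{crit} holds with $\alpha=(e_1-e_2)+(e_3-e_4)$ and $\beta=e_1+e_3$.

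For $B_n$ and $F_4$, there is a Levi subsystem of type $B_3$, with roots $\pm e_i\pm e_j$ and $\pm e_i$ for $i,j\leq3$, in which the roots of $L$ are those not involving $e_1$. For $B_n$, use the first and the last two coordinates; for $F_4$, omit the short end node. Let $L_1$ be the Levi subgroup of type $B_2$ in the coordinates $e_2,e_3$, and let $L_0$ have the roots $\pm e_3$. The half-sum of the roots of the corresponding parabolic subgroup of $L_1$ is $3e_2$. By (b), $\nu_0=2e_2$ satisfies condition (i) of Proposition~\ref{obstruction}.

Take $\beta=e_1-e_2$. The only roots in the plane spanned by $\beta$ and $e_3$ are $\pm\beta$ and $\pm e_3$. Hence $\beta$ is a reduced root of $\fa_{L_0}$, with $\rho_\beta=\beta$ and $x_\beta(\nu_0)=-1$. Condition (ii) holds as well. \qed

\section{Constructions}\label{Cons}

\subsection{The unitary dual of $\GL(n,F)$}

Let $\nd$ denote the absolute value of the determinant for $\R$, its square for $\C$, and the reduced norm for $\HH$. Twisting by $\nd^z$ adds $z$ to each coordinate of an infinitesimal character. Parabolic induction, written $\times$, makes the sum over $n$ of the Grothendieck groups of $\GL(n,F)$ into a graded commutative polynomial ring $\mathcal R$ over $\Z$.

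We use Vogan's classification \cite{Vog86} in the form established in \cite{Tad09,BR10}. There is a set of \emph{basic} irreducible unitary representations $u$, denoted by $u(\delta,k)$ in those references. It contains the unitary dual of $\GL(1,F)$ and is stable under twisting by $\nd^{it}$, $t\in\R$. The coordinates of the infinitesimal character of $u$ have real parts in $\frac12\Z$. Each $u$ comes with a number $\kappa\in\{1,2\}$, equal to $1$ unless $F=\HH$, and we put
\[\pi(u,s)=\nd^{\kappa s}u\times\nd^{-\kappa s}u.\]
\begin{enumerate}[(U1)]
\item A product of irreducible unitary representations is irreducible.
\item For $0\leq s<\frac12$, the representation $\pi(u,s)$ is irreducible and unitarisable.
\item Every irreducible unitary representation is, uniquely up to order, a product of basic representations and of representations $\pi(u,s)$ with $0<s<\frac12$.
\item Every twist $\nd^zu$ of a basic representation is prime in $\mathcal R$.
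\end{enumerate}

Fix an irreducible unitary representation $\chi$ of $\GL(1,F)$.

\begin{lemma}\label{irred}
If $u$ is basic and $|\re z|\leq\kappa/2$, then $\nd^zu\times\chi$ is irreducible.
\end{lemma}

\begin{proof}
By (U1), we may assume that $\re z\neq0$. Let $A=\nd^zu$ and $B=\nd^{-\bar z}u$. Then $A$, $B$ and $\chi$ are distinct primes of $\mathcal R$. Hermitian duality is an automorphism of $\mathcal R$ that exchanges $A$ and $B$ and fixes unitary representations. By (U2) and Mili\v ci\'c's theorem, $AB=\sum C_i$ with each $C_i$ irreducible and unitary. Each $\chi C_i$ is irreducible, by (U1).

Let $X$ be a composition factor of $\chi A$. The composition factors of $XB$ are among those of $\chi AB$, so $XB=\chi C$, where $C$ is a sum of some of the $C_i$. Hence $B$ divides $C$. Since $C$ is fixed by Hermitian duality, $A$ divides $C$ as well. Comparing degrees, we find $C=kAB$ with $k\in\Z$. Thus $X=k\chi A$, which forces $\chi A$ to be irreducible.
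\end{proof}

\subsection{Sufficiency in Theorem~\ref{thmGL}}\label{suffGL}

By Lemma~\ref{stages}, it suffices to treat $G=\GL(n+1,F)$, $L=\GL(n,F)\times\GL(1,F)$ and $P'=\bar P$. Indeed, the other blocks of $G_\beta$ only tensor both modules with their group $\Cs$-algebra, and the inverse of a normalisation of $J_{\bar P|P}$ is a normalisation of $J_{P|\bar P}$.

Twisting by the character $\nd^{it}$ of $G$ does not change the standard integral in the compact picture. We shall define $U$ to be invariant under these twists, so we may keep $\chi$ fixed in a set of representatives modulo twisting. For a subquotient $\sigma$ of a principal series of any $\GL(k,F)$, write
\[\sigma_t=\nd^{it}\sigma,\qquad J(\sigma)=J_{\bar P|P}(\sigma\otimes\chi),\qquad j(\sigma)=j(\sigma\otimes\chi).\]

Suppose that the composition factors of $\sigma$ are unitarisable. By (J3) and (J4), the function $j(\sigma_t)$ is non-negative for real $t$, with finitely many real zeros and poles, necessarily of even order. It therefore has a unique square root $r(\sigma_t)$ that is meromorphic near $\R$ and positive for large positive $t$. By (J4) and uniqueness, $r$ is multiplicative for $\times$, and is the same for $\sigma$ and for each of its composition factors.

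If $\sigma$ is irreducible and unitary, then
\[U^0(\sigma_t)=r(\sigma_t)^{-1}J(\sigma_t)\]
is unitary for generic real $t$. On each $K$-type it is meromorphic and bounded on $\R$, so it extends analytically to a unitary intertwiner for all real $t$. This defines a field $U^0$ on $\widehat L$, which must now be corrected along the complementary series.

\begin{lemma}\label{strip}
There are numbers $\varphi(u,s)$ of modulus one, defined for $u$ basic and $0\leq s\leq\frac12$, with the following properties:
\begin{enumerate}[(i)]
\item $\varphi(u,s)=1$ for $s\in\{0,\frac14,\frac12\}$, and $\varphi(u_t,s)$ is continuous in $t$ for each $s$;
\item the operator
\[W(u_t,s)=\varphi(u_t,s)\,r(\pi(u_t,s))^{-1}J(\pi(u_t,s)),\]
defined for each $s$ and generic $t$, extends on every $K$-type to a continuous function of $(s,t)\in[0,\frac12]\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u$ in a set of representatives modulo twisting. By (J1) and the Weierstrass theorem, there is a meromorphic function $f$ on $\C$ such that $f(z)J(\nd^zu)$ is holomorphic and is nowhere the zero operator. For $|\re z|\leq\kappa/2$, its source and target are irreducible by Lemma~\ref{irred}, so it is invertible. By (J2),
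\[R(s,t)=f(\kappa s+it)f(-\kappa s+it)\,J(\pi(u_t,s))\]
is the composite of two operators induced from these. It is thus continuous and invertible on $[0,\frac12]\times\R$.

For fixed $s$, consider the meromorphic function of $t$ given by
\[g(s,t)=f(\kappa s+it)f(-\kappa s+it)\,r(\pi(u_t,s)).\]
For each composition factor $\sigma$ of $\pi(u,s)$, the operator $R(s,t)$ induces $g(s,t)U^0(\sigma_t)$. If a $K$-type $V$ occurs with multiplicity $d>0$, it follows that $|\det R_V(s,t)|=|g(s,t)|^d$. Hence $g(s,\cdot)$ has no real zeros or poles, and $|g|$ is continuous in both variables.

On each of the lines $s=0,\frac14,\frac12$, choose a continuous argument $\theta(s,t)$ of $g(s,t)$. Extend $\theta$ to the strip by linear interpolation in $s$, and put $\varphi(u_t,s)=e^{-i\theta}g/|g|$. Then (i) holds, and $W=e^{-i\theta}R/|g|$ is continuous.
\end{proof}

Using (U3), write an irreducible unitary representation of $\GL(n,F)$ as
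\begin{equation}\label{prod}
\sigma=u_1\times\dots\times u_p\times\pi(v_1,s_1)\times\dots\times\pi(v_q,s_q)
\end{equation}
with $0<s_i<\frac12$, and define
\[U(\sigma\otimes\chi)=\prod_{i=1}^q\varphi(v_i,s_i)\;U^0(\sigma).\]

We apply Proposition~\ref{glue} to the closed families obtained from \eqref{prod} by letting each $s_i$ run over $[0,\frac12]$, and twisting each $u_i$, each $v_i$ and $\chi$ by independent imaginary powers of $\nd$. We take one family for each choice of these representations modulo twisting. The families cover $\widehat L$. A bound on the infinitesimal character leaves finitely many families and bounds the twists, so the properness condition holds.

It remains to find continuous lifts. For a member $\sigma$ of such a family, (J2) writes $J(\sigma)$ as the composite of operators induced from the $J(u_i)$ and the $J(\pi(v_i,s_i))$. Replace these by $U^0(u_i)$ and $W(v_i,s_i)$. The resulting intertwiner is continuous on the family. At $\sigma_t$, for generic $t$, it equals
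\[\prod_i\varphi((v_i)_t,s_i)\;r(\sigma_t)^{-1}J(\sigma_t).\]
By (J1) and continuity in $t$, it respects the subrepresentations of $\sigma$. For each irreducible subquotient $\sigma'$ of $\sigma$, it induces $\prod_i\varphi(v_i,s_i)\,U^0(\sigma')$.

We must check that this operator is $U(\sigma'\otimes\chi)$. By (U1), $\sigma'$ is obtained from \eqref{prod} by replacing each $\pi(v_i,0)$ by $v_i\times v_i$, and each $\pi(v_i,\frac12)$ by one of its composition factors. The infinitesimal character of such a composition factor has real parts in $\frac12\Z$. Its decomposition (U3) can therefore involve $\pi(v,s)$ only for $s=\frac14$. Since $\varphi=1$ at $s=0,\frac14,\frac12$, the product of the factors $\varphi$ is the same for $\sigma'$ as for $\sigma$.

Proposition~\ref{glue} now shows that $U$ is a normalisation. \qed

\subsection{Sufficiency in Theorem~\ref{thmC}}

By Lemma~\ref{stages}, we may assume that $G=G_\beta$ and $P'=\bar P$. There is a finite central covering $G_1\times G_2\to G$, where $G_1$ is simple and simply connected and the image of $G_2$ lies in $L$. A normalisation for $G_1$ gives one for the product, by tensoring with $\Cs(G_2)$. It then gives one for $G$, by passing to the quotient $\Cs(L)$. So we may assume that $G$ is simple and simply connected.

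Suppose that $G=\SL(n+1,\C)$. The algebra $\Cs(L)$ and the two modules are finite direct sums indexed by the characters of the centre of $G$. Extend such a character to a unitary character of the scalars $\C^\times$. The corresponding summands are then quotients of the algebra and the modules for $\GL(n+1,\C)$, and Paragraph~\ref{suffGL} gives the normalisation.

In the three remaining cases, $L$ is $\GL(2,\C)$ or $\GL(3,\C)$ and its roots are short. Let $\lambda=(\lambda^+,\lambda^-)$ be a character of a Cartan subgroup of $L$. For a root $\beta$, write
\[\lambda(\beta^\vee(z))=z^{\lambda_\beta^+}\,\bar z^{\,\lambda_\beta^-},\qquad x_\beta=\tfrac12(\lambda_\beta^++\lambda_\beta^-),\qquad m_\beta=\tfrac12|\lambda_\beta^+-\lambda_\beta^-|\in\tfrac12\Z.\]
For a suitable Haar measure, the rank-one operator attached to $\beta$ has the eigenvalues
\[\frac1{x_\beta+m_\beta}\prod_{l=1}^k\frac{x_\beta-m_\beta-l}{x_\beta+m_\beta+l}\qquad(k=0,1,2,\dots),\]
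on eigenspaces that do not depend on $x_\beta$; see \cite{Duf75}. Its contribution to $j$ is therefore $-(\lambda_\beta^+\lambda_\beta^-)^{-1}$. Put $\gamma_\beta=\Gamma(1-\lambda_\beta^-)/\Gamma(\lambda_\beta^+)$. By the reflection formula, exchanging $\lambda_\beta^+$ and $\lambda_\beta^-$ changes $\gamma_\beta$ only by a sign. After multiplication by $\gamma_\beta$, the eigenvalues become
\begin{equation}\label{gamma}
\pm\frac{\Gamma(1+k+m_\beta-x_\beta)}{\Gamma(1+k+m_\beta+x_\beta)},
\end{equation}
which are holomorphic for $|\re x_\beta|<1$.

For a subquotient $\tau$ of the principal series of $L$ induced from $\lambda$, let $\gamma(\tau)$ be the product of the $\gamma_\beta$ over the roots of $N$, regarded as a meromorphic function of the twist by $e^\zeta$. The Weyl group of $L$ permutes these roots. The numerator of $\gamma(\tau)$ thus depends only on the orbit of $\lambda^-$, and the denominator only on the orbit of $\lambda^+$. In other words, $\gamma(\tau)$ depends only on the infinitesimal character of $\tau$.

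If $\tau$ is unitary, this infinitesimal character is also represented by $(-\overline{\lambda^-},-\overline{\lambda^+})$. Hence, after a generic unitary twist,
\[|\gamma(\tau)|^2=\prod_\beta\frac{\Gamma(1-\lambda_\beta^-)}{\Gamma(\lambda_\beta^+)}\cdot\frac{\Gamma(1+\lambda_\beta^+)}{\Gamma(-\lambda_\beta^-)}=\prod_\beta\left(-\lambda_\beta^+\lambda_\beta^-\right)=j(\tau)^{-1}.\]
By (J3), $U(\tau)=\gamma(\tau)J_{\bar P|P}(\tau)$ is then unitary. As before, it extends continuously to all unitary twists, and so defines a field on $\widehat L$.

By (U3), $\widehat L$ is covered by the following closed families, which satisfy the properness condition:
\begin{itemize}
\item the unitary characters of $L$;
\item the unitary principal series of $L$;
\item the principal series $\pi(\chi,s)$ for $\GL(2,\C)$, or $\pi(\chi,s)\times\chi'$ for $\GL(3,\C)$, where $0\leq s\leq\frac12$ and $\chi$, $\chi'$ are unitary characters of $\C^\times$.
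\end{itemize}
On the first kind, $U$ is its own continuous lift. On the others, $\re x_\beta$ is $0$ or $s\scal{\alpha}{\beta^\vee}$ for a root $\alpha$ of $L$. Since $\alpha$ is short and $\beta\neq\pm\alpha$, we have $|\re x_\beta|\leq\frac12$. By (J2) and \eqref{gamma}, $\gamma J_{\bar P|P}$ is continuous on these families. It lifts $U$ by (J1), because all subquotients of a principal series have the same factor $\gamma$. Proposition~\ref{glue} completes the proof. \qed

\begin{remark}
The factor $\gamma$ does not suffice in type $A$. Let $L=\GL(4,\C)\times\GL(1,\C)$, let $u$ be the trivial representation of $\GL(2,\C)$, and let $\tau=\pi(u_t,\frac12-\varepsilon)\otimes1$. By \eqref{gamma}, near $\varepsilon=t=0$, the operator $\gamma J_{\bar P|P}$ acts on the spherical vector by $(\varepsilon+it)/(\varepsilon-it)$ times a continuous non-vanishing function. This discontinuity is scalar, so a different normalising factor, such as the one in Paragraph~\ref{suffGL}, can remove it. The discontinuity in Proposition~\ref{obstruction} compares two $K$-types and cannot be removed.
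\end{remark}

Several of the tools used above come from earlier work. Normalisation by gamma factors goes back to Kunze and Stein, Gelfand and Graev, and Langlands (see \cite{Art89}), and is the spectral counterpart of the Fourier transform in \cite{Cla11}. Determinants on $K$-types were introduced by Parthasarathy, Ranga Rao and Varadarajan and by Kostant \cite{Kos69}, and small $K$-types are central to D.~Barbasch's work on unitarity \cite{Bar10}. The factorisation argument in Lemma~\ref{irred} follows the method of M.~Tadi\'c \cite{Tad09}, and the use of characters to control the topology of $\widehat L$ follows Fell and Mili\v ci\'c \cite{Mil73}.

\section{Appendix: simple real groups of large rank}

Proposition~\ref{obstruction} applies to all real forms. In large rank it excludes every maximal parabolic subgroup except those at one or both ends of a linear diagram.

\begin{theorem}
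Suppose that $\mathfrak g$ is simple, of real rank $n\geq5$. Let $P=LN$ be the maximal parabolic subgroup obtained by omitting the simple restricted root $\mu$. If $\E(G/N)$ and $\E(G/\bar N)$ are isomorphic, then one of the following holds:
\begin{enumerate}[(1)]
\item the restricted root system is $A_n$ and $\mu$ is an end node;
\item the restricted root system is $B_n$, $C_n$ or $BC_n$ and $\mu=e_1-e_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In every other case, we shall find orthogonal roots $\alpha_1,\alpha_2$ of $L$ and a root $\beta$ of $N$, orthogonal to neither, such that the roots in their span form a system of type $A_3$. The roots of this system have equal multiplicities and no doubles. After changing the signs of the $\alpha_i$ if necessary, we get $x_\beta(\rho_{\alpha_1}+\rho_{\alpha_2})=1$, and Proposition~\ref{obstruction} applies by (a).

In types $A$, $D$ and $E$, there is a connected subdiagram containing $\mu$ with at least two neighbours. Take for $\beta$ the sum of its simple roots, and for $\alpha_1,\alpha_2$ two of the neighbours.

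In types $B$, $C$ and $BC$, let $\mu$ be the $k$-th simple root, with $k\geq2$. Put $l=3$ if $k\geq4$, and $l=k+1$ if $k\leq3$. Then $l+1\leq n$, and we take $\alpha_1=e_1-e_2$, $\alpha_2=e_l-e_{l+1}$ and $\beta=e_1+e_l$.
\end{proof}

We have not classified the real forms in case (2), nor those of rank at most four. We also do not know whether $\E(G/N)$ and $\E(G/N')$ always define the same class in $KK(\Cs(G),\Cs(L))$.

\end{document}
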